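\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{\sffamily Theorem}
\newtheorem{proposition}{\sffamily Proposition}
\newtheorem{lemma}{\sffamily Lemma}
\newtheorem{remark}{\sffamily Remark}

\def\bbR{{\mathbb R}}

\title{A short proof of the existence of bound states\\ in the Fichera layers and crosses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bakharev and Nazarov that the Dirichlet Laplacian in the Fichera layer and in the cross of any dimension has an eigenvalue below the essential spectrum. The induction step uses the same trial function for both domains, and its Rayleigh quotient is exactly a quadratic polynomial in a parameter. As a by-product, we show that the first eigenvalue of the cross tends to zero as the dimension grows.
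\end{abstract}

{\bf AMS classification codes:} Primary: 35J05, 81Q10; Secondary: 35P15.

\section{Introduction}

A bend or a junction in a Dirichlet waveguide often produces an eigenvalue below the essential spectrum, see \cite{GJ, EK}. The same happens in many curved layers, see, e.g., \cite{DEK}. In a layer with edges the question is more delicate. The edges themselves lower the threshold, so the vertex has to bind more strongly than they do, and for some trihedral layers it does not \cite{BM1}.

We study the Dirichlet Laplacian in two families of domains.

1. The corner, or Fichera layer:
$$
\Theta^n_1=\Big\{x\in \bbR^n\colon \big|\min_{j} x_j\big|<1\Big\}.
$$

2. The cross:
$$
\Theta^n_2=\Big\{x\in \bbR^n\colon \min_{j} |x_j|<1\Big\}.
$$
The symbol $\Theta^n$ refers to either family, and $\lambda_n$ is the bottom of the spectrum in $\Theta^n$. In particular, $\Theta^1=(-1,1)$ and $\lambda_1=\pi^2/4$.

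The bound states for $n=2$ go back to \cite{ESS} and \cite{SRW}. For $n=3$, Dauge, Lafranche and Ourmi\`eres-Bonafos \cite{DLO} found the essential spectrum, proved that the discrete spectrum is finite, and observed an eigenvalue numerically. Bakharev and Nazarov \cite[Theorems 1, 2 and Corollary 1]{BN} proved that for both families and all $n\ge3$
\begin{equation}\label{main}
\sigma_{ess}(\Theta^n)=[\lambda_{n-1},\infty)\qquad\text{and}\qquad \lambda_n<\lambda_{n-1},
\end{equation}
so that the discrete spectrum is not empty. (The essential spectrum is called continuous there.)

Their proof is an induction starting from the known planar results. For the corner, they take the ground state $U$ in dimension $n-1$ and use the trial function $U(x')e^{-\beta x_n}$ in the region where $x_n$ is the largest coordinate. They integrate by parts twice over polyhedral domains and let $\beta\to0$, relying on the exponential decay of $U$. The cross is treated by a separate theorem on enlarged cylinders. The later existence proofs for regular polyhedral layers \cite{BM1} and for symmetric chamfered quarters of a layer \cite{CNT} adapt the argument for the corner.

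We prove \eqref{main} for all $n\ge2$. The main change is to sort all the coordinates and to put into the exponent the \emph{gap} between the two largest ones:
\begin{equation}\label{trial}
w(x)=U(x')\,e^{-\beta(x_n-x_{n-1})},\qquad x_1<\dots<x_n.
\end{equation}
Integration in $x_n$ then gives a constant factor, and the Rayleigh quotient of $w$ equals
$$
\lambda_{n-1}-\varkappa\beta+2\beta^2,
$$
where $\varkappa>0$ for $n\ge3$ by the Newton--Leibniz formula. No decay estimates, Green's formula or limit in $\beta$ are needed, and the calculation is the same for the corner and the cross. We also locate the essential spectrum with one explicit partition of unity, in place of the radial and mollified angular partitions of \cite{BN}, and we verify the planar case directly.

Several ingredients are borrowed. The induction, the use of $U$ times an exponential, and the integral of $U^2$ over a diagonal as the source of the gain come from \cite{BN}. The overall scheme is that of Zhislin's theorem on binding in atoms \cite{Zh}, and Lemma~\ref{local} rests on the IMS localization formula, see \cite[Ch.~3]{CFKS}. Exponentials of gaps are familiar as stationary densities of ranked Brownian particles \cite{PP}, and related shears are used for broken strips and layers in \cite{ABGM, BM2}. In the planar case we correct a slowly decaying function by a localized term, as in \cite{GJ} and \cite[Sec.~4]{DLR}.

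\begin{remark}
The paper \cite{BN} also applies \eqref{main} to the heat equation and to Brownian exit times. We do not revisit these applications, nor the question of uniqueness of the eigenvalue.
\end{remark}

Section~\ref{prelim} sets up the problem and records two consequences of symmetry. The two parts of \eqref{main} are proved in Sections~\ref{ess} and~\ref{discr}. Subsection~\ref{large}, which is not needed for \eqref{main}, deals with crosses of large dimension.

\medskip

All functions are real. We write $\|\cdot\|_{\cal O}$ for the norm in $L_2({\cal O})$, $D_j=\partial/\partial x_j$, and $x=(x',x_n)$. The space $H^1_0({\cal O})$ is the closure of $C_0^\infty({\cal O})$ in $H^1({\cal O})$.

\section{Setting of the problem and preliminary facts}
\label{prelim}

Let ${\mathfrak A}_n$ be the self-adjoint operator $-\Delta$ with domain $\{u\in H^1_0(\Theta^n)\colon \Delta u\in L_2(\Theta^n)\}$. We use two textbook facts, see \cite[Ch.~9, 10]{BS}.

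First, $\lambda_n$ is the infimum of $\|\nabla u\|^2_{\Theta^n}/\|u\|^2_{\Theta^n}$ over nonzero $u\in H^1_0(\Theta^n)$, and the minimizers, if any, are exactly the corresponding eigenfunctions. Second, $\mu$ belongs to the spectrum if and only if $({\mathfrak A}_n-\mu)u_m\to0$ for some sequence $u_m$ normalized in $L_2$. It belongs to the essential spectrum if and only if this sequence can be taken weakly convergent to zero. The remaining points of the spectrum are isolated eigenvalues of finite multiplicity.

The corner is invariant under permutations of coordinates, and the cross is also invariant under changes of their signs. In each case we denote the symmetry group so obtained by $G_n$. Put $K^1=(-1,1)$ for the corner, $K^1=(0,1)$ for the cross, and
\begin{equation}\label{chamber}
K^n=\{x\colon x_1\in K^1,\ x_1<x_2<\dots<x_n\}=\{x\colon x'\in K^{n-1},\ x_n>x_{n-1}\}.
\end{equation}
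The images of $K^n$ under $G_n$ are disjoint and fill $\Theta^n$ up to a null set.

\begin{proposition}\label{sym}
1. If $w\in H^1(K^n)$ is Lipschitz on $\overline{K^n}$ and vanishes for $|x_1|=1$, then $\lambda_n\|w\|^2_{K^n}\le\|\nabla w\|^2_{K^n}$.

2. If $\lambda_n$ is an eigenvalue, then it has an eigenfunction $U$ that is smooth and positive in $\Theta^n$ and satisfies $\|U\|_{K^n}=1$, $\|\nabla U\|^2_{K^n}=\lambda_n$.
\end{proposition}

\begin{proof}
1. Let $x^*$ be the increasing rearrangement of the numbers $x_j$ for the corner, and of the numbers $|x_j|$ for the cross. The map $x\mapsto x^*$ is Lipschitz, and $\Theta^n=\{|x_1^*|<1\}$. Thus $w(x^*)$ is Lipschitz and vanishes on $\partial\Theta^n$. The integrals of its square and of its squared gradient over $\Theta^n$ are $|G_n|$ times those of $w$ over $K^n$. So it belongs to $H^1_0(\Theta^n)$, and the variational principle applies.

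2. If $V$ is a minimizer, so is $|V|$. Hence $U=\sum_{g\in G_n}|V|\circ g$ is a nonnegative invariant eigenfunction. It is smooth and superharmonic in the star-shaped domain $\Theta^n$, and therefore positive. By invariance its Rayleigh quotient over $K^n$ equals $\lambda_n$. It remains to normalize.
\end{proof}

\section{Essential spectrum in $\Theta^n_1$ and $\Theta^n_2$}
\label{ess}

The only geometric fact needed here is that for $|t|>1$ the section of $\Theta^n$ by a hyperplane $x_k=t$ is either $\Theta^{n-1}$ or empty, and for $t>1$ it is $\Theta^{n-1}$. Set
$$
a_0=1,\qquad a_k(x)=\max\{|x_k|-1,0\}\quad(1\le k\le n),\qquad \rho=(a_0^2+\dots+a_n^2)^{1/2}.
$$

\begin{lemma}\label{local}
For $n\ge2$ and $u\in H^1_0(\Theta^n)$,
\begin{equation}\label{lower}
\|\nabla u\|^2_{\Theta^n}\ge\lambda_{n-1}\|u\|^2_{\Theta^n}-(n+\lambda_{n-1})\,\|u/\rho\|^2_{\Theta^n}.
\end{equation}
\end{lemma}

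\begin{proof}
We may assume $u\in C_0^\infty(\Theta^n)$. Consider the Lipschitz unit vector field $\chi=(\chi_0,\dots,\chi_n)=a/\rho$. The vector $D_j\chi$ is the component of $\rho^{-1}D_ja$ orthogonal to $\chi$, so $|D_j\chi|\le1/\rho$. Expanding the squares and using $\chi\cdot D_j\chi=0$, we get
$$
\sum_{k=0}^n|\nabla(\chi_ku)|^2=|\nabla u|^2+u^2\sum_{j=1}^n|D_j\chi|^2\le|\nabla u|^2+n\,u^2/\rho^2 .
$$
For $k\ge1$ the function $\chi_ku$ vanishes where $|x_k|\le1$. The variational principle on the sections $x_k=t$, $|t|>1$, gives $\|\nabla(\chi_ku)\|^2_{\Theta^n}\ge\lambda_{n-1}\|\chi_ku\|^2_{\Theta^n}$. Summing over $k\ge1$ and using $\chi_1^2+\dots+\chi_n^2=1-\rho^{-2}$, we obtain \eqref{lower}.
\end{proof}

\begin{theorem}\label{th-ess}
For both families and every $n\ge2$, $\ \sigma_{ess}(\Theta^n)=[\lambda_{n-1},\infty)$.
\end{theorem}

\begin{proof}
Let $\mu\in\sigma_{ess}(\Theta^n)$. Take normalized $u_m$ converging weakly to zero with $({\mathfrak A}_n-\mu)u_m\to0$. Then $\|\nabla u_m\|^2_{\Theta^n}\to\mu$, so by the Rellich theorem $u_m\to0$ in $L_2$ on bounded sets. Since $\rho\to\infty$ at infinity, $\|u_m/\rho\|_{\Theta^n}\to0$, and \eqref{lower} yields $\mu\ge\lambda_{n-1}$.

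Conversely, let $\mu=\lambda_{n-1}+\xi^2$ with $\xi\in\bbR$. Take normalized $v_m$ with $({\mathfrak A}_{n-1}-\lambda_{n-1})v_m\to0$. Fix a nonzero $\eta\in C_0^\infty(1,2)$, and let $f_m$ be the function $\eta(t/m)\cos\xi t$ normalized in $L_2(\bbR)$. Then $f_m''+\xi^2f_m\to0$ in $L_2(\bbR)$. As $\Theta^n\cap\{x_n>1\}=\Theta^{n-1}\times(1,\infty)$, the products $v_m(x')f_m(x_n)$, extended by zero, lie in the domain of ${\mathfrak A}_n$. They have norm one, and their images under ${\mathfrak A}_n-\mu$ tend to zero. So the whole ray lies in the spectrum and, having no isolated points, in the essential spectrum.
\end{proof}

\section{Existence of bound states}
\label{discr}

\subsection{Discrete spectrum in $\Theta^n_1$ and $\Theta^n_2$}

We begin with the Rayleigh quotient of functions of the form \eqref{trial}.

\begin{lemma}\label{gap}
For $n\ge2$, $\beta>0$ and $u\in H^1_0(\Theta^{n-1})$,
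\begin{equation}\label{key}
\lambda_n\int\limits_{K^{n-1}}u^2\,dx'\le\int\limits_{K^{n-1}}\big(|\nabla u|^2+2\beta\,uD_{n-1}u+2\beta^2u^2\big)\,dx'.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are continuous in $H^1$, so we may assume $u\in C_0^\infty(\Theta^{n-1})$. Then part 1 of Proposition~\ref{sym} applies to $w=u(x')e^{-\beta(x_n-x_{n-1})}$. We have
$$
|\nabla w|^2=\big(|\nabla u|^2+2\beta\,uD_{n-1}u+2\beta^2u^2\big)\,e^{-2\beta(x_n-x_{n-1})}.
$$
By \eqref{chamber}, integration in $x_n$ replaces the exponential in both $w^2$ and $|\nabla w|^2$ by the constant $1/(2\beta)$, which cancels.
\end{proof}

\begin{theorem}\label{th-discr}
For both families and every $n\ge2$, $\ \lambda_n<\lambda_{n-1}$. Consequently, $\lambda_n$ is an eigenvalue lying below the essential spectrum.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorem~\ref{th-ess}. We prove the first by induction.

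\emph{Induction step.} Let $n\ge3$, and suppose that $\lambda_{n-1}$ is an eigenvalue. Take its eigenfunction $U$ from Proposition~\ref{sym} and write $x'=(x'',x_{n-1})$. For almost every $x''\in K^{n-2}$ the function $U(x'',\cdot)$ belongs to $H^1(x_{n-2},\infty)$, and so tends to zero at infinity. Integrating in $x_{n-1}$, we find
$$
\varkappa:=-2\int\limits_{K^{n-1}}UD_{n-1}U\,dx'=\int\limits_{K^{n-2}}U(x'',x_{n-2})^2\,dx''.
$$
The first integral is finite since $U\in H^1$. The second is positive since the points $(x'',x_{n-2})$ lie inside $\Theta^{n-1}$. Now \eqref{key} with $u=U$ reads $\lambda_n\le\lambda_{n-1}-\varkappa\beta+2\beta^2$, and the choice $\beta=\varkappa/4$ gives
$$
\lambda_n\le\lambda_{n-1}-\varkappa^2/8<\lambda_{n-1}.
$$

\emph{Base.} The case $n=2$ is classical \cite{ESS, SRW}; here is a direct check. Since $\Theta^2_1\subset\Theta^2_2$, it suffices to treat the corner. The functions $\varphi(s)=\cos(\pi s/2)$ and $\psi(s)=\sin\pi s$ are orthonormal in $L_2(-1,1)$, and
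$$
(\varphi,\varphi')=(\psi,\psi')=(\varphi',\psi')=0,\qquad(\varphi,\psi')=-(\varphi',\psi)=\tfrac43 .
$$
Put $t=x_2-x_1$ and $w=\varphi(x_1)e^{-\beta t}+\varepsilon\psi(x_1)e^{-t}$. Then
$$
D_1w=(\varphi'+\beta\varphi)e^{-\beta t}+\varepsilon(\psi'+\psi)e^{-t},\qquad
D_2w=-\beta\varphi e^{-\beta t}-\varepsilon\psi e^{-t},
$$
and integration over $|x_1|<1$, $t>0$ gives
$$
\|\nabla w\|^2_{K^2}-\frac{\pi^2}4\|w\|^2_{K^2}=\beta-\frac{8\varepsilon}3\cdot\frac{1-\beta}{1+\beta}+\Big(1+\frac{3\pi^2}8\Big)\varepsilon^2 .
$$
For $\beta=\frac19$ and $\varepsilon=\frac15$ this is less than $\frac19-\frac{32}{75}+\frac15<0$. By Proposition~\ref{sym}, $\lambda_2<\pi^2/4=\lambda_1$.
\end{proof}

The proof of \eqref{main} is complete.

\subsection{Crosses of large dimension}
\label{large}

For the corners, $\lambda_n\ge\pi^2/16$ in all dimensions \cite[Theorem 3]{BN}. It is conjectured in \cite[Remark 3]{BN} that the first eigenvalues of the crosses also have a positive limit. An exponential in all the gaps at once shows that they do not.

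\begin{theorem}
For the crosses, $\lambda_n\le(1+o(1))\,n^{-1}\log^2n$ as $n\to\infty$.
\end{theorem}

\begin{proof}
For $\beta>0$ define on $K^n$
$$
E=\exp\Big(-\frac\beta{n-1}\sum_{k=2}^n(x_k-x_1)\Big),\qquad w=(e^{-\beta x_1}-e^{-\beta})\,E .
$$
Then $D_1w=-\beta e^{-\beta}E$ and $D_kw=-\frac\beta{n-1}\,w$ for $k\ge2$. The integral of $E^2$ over a section $x_1=\mathrm{const}$ of $K^n$ is finite and does not depend on $x_1\in(0,1)$. So Proposition~\ref{sym}, with the substitution $s=1-x_1$, gives
$$
\lambda_n\le\frac{\beta^2}{n-1}+\beta^2\Big(\int\limits_0^1(e^{\beta s}-1)^2\,ds\Big)^{-1}.
$$
For $\beta=\log n$ the integral is asymptotic to $n^2/(2\log n)$, and the last term is $O(n^{-2}\log^3n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGM}
{\sc Y. Avishai, D. Bessis, B.G. Giraud, G. Mantica}, {\em Quantum bound states in open geometries}, Phys. Rev. B, {\bf 44} (1991), 8028--8034.

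\bibitem{BM1}
{\sc F.L. Bakharev, S.G. Matveenko}, {\em Spectra of the Dirichlet Laplacian in 3-dimensional polyhedral layers}, St. Petersburg Math. J., {\bf 35} (2024), N4, 597--610.

\bibitem{BM2}
{\sc F.L. Bakharev, S.G. Matveenko}, {\em Monotonicity of discrete spectra of Dirichlet Laplacian in 3-dimensional layers}, arXiv:2508.12696 (2025).

\bibitem{BN}
{\sc F.L. Bakharev, A.I. Nazarov}, {\em Existence of the discrete spectrum in the Fichera layers and crosses of arbitrary dimension}, J. Funct. Anal., {\bf 281} (2021), N4, art. no. 109071. Statements are cited from the preprint arXiv:2006.12045.

\bibitem{BS}
{\sc M.S. Birman, M.Z. Solomjak}, {\em Spectral Theory of Self-Adjoint Operators in Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{CNT}
{\sc L. Chesnel, S.A. Nazarov, J. Taskinen}, {\em Spectrum of the Laplacian with mixed boundary conditions in a chamfered quarter of layer}, J. Spectr. Theory, {\bf 14} (2024), 37--57.

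\bibitem{CFKS}
{\sc H.L. Cycon, R.G. Froese, W. Kirsch, B. Simon}, {\em Schr\"odinger Operators with Application to Quantum Mechanics and Global Geometry}, Springer, Berlin, 1987.

\bibitem{DLO}
{\sc M. Dauge, Y. Lafranche, T. Ourmi\`eres-Bonafos}, {\em Dirichlet spectrum of the Fichera layer}, Integr. Equ. Oper. Theory, {\bf 90} (2018), art. no. 60.

\bibitem{DLR}
{\sc M. Dauge, Y. Lafranche, N. Raymond}, {\em Quantum waveguides with corners}, ESAIM Proc., {\bf 35} (2012), 14--45.

\bibitem{DEK}
{\sc P. Duclos, P. Exner, D. Krej\v{c}i\v{r}\'{\i}k}, {\em Bound states in curved quantum layers}, Commun. Math. Phys., {\bf 223} (2001), 13--28.

\bibitem{EK}
{\sc P. Exner, H. Kova\v{r}\'{\i}k}, {\em Quantum Waveguides}, Springer, 2015.

\bibitem{ESS}
{\sc P. Exner, P. \v{S}eba, P. \v{S}t'ov\'{\i}\v{c}ek}, {\em On existence of a bound state in an L-shaped waveguide}, Czech. J. Phys. B, {\bf 39} (1989), 1181--1191.

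\bibitem{GJ}
{\sc J. Goldstone, R.L. Jaffe}, {\em Bound states in twisting tubes}, Phys. Rev. B, {\bf 45} (1992), 14100--14107.

\bibitem{PP}
{\sc S. Pal, J. Pitman}, {\em One-dimensional Brownian particle systems with rank-dependent drifts}, Ann. Appl. Probab., {\bf 18} (2008), 2179--2207.

\bibitem{SRW}
{\sc R.L. Schult, D.G. Ravenhall, H.W. Wyld}, {\em Quantum bound states in a classically unbound system of crossed wires}, Phys. Rev. B, {\bf 39} (1989), 5476--5479.

\bibitem{Zh}
{\sc G.M. Zhislin}, {\em A study of the spectrum of the Schr\"odinger operator for a system of several particles}, Trudy Moskov. Mat. Obshch., {\bf 9} (1960), 81--120 (Russian).

\end{thebibliography}
\end{document}
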